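\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Online Contract Selection via Tangent Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer sees $n$ i.i.d.\ prices one at a time and must keep every period under contract. For the model in which contracts are queued, Chi and Perez-Salazar characterized the optimal competitive ratio by a finite recurrence, using matching solutions of two infinite-dimensional linear programs. We give a short proof of their theorem for every $n$. It integrates $n$ tangent lines of one convex polynomial, and the case of equality gives the worst-case instance.

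The same inequality shows that the ratio is below $2$ for every $n$ and tends to $2$. This corrects the limit $2.472$ that they report. Separately, for the model in which contracts start at once and may overlap, we give short proofs that the asymptotic ratio lies between $e$ and $e/(e-2)<3.785$. This improves both of their stated asymptotic bounds, $2.472$ and $4.179$.
\end{abstract}

\section{Introduction}

A buyer who needs an uninterrupted service must decide, at each offer, how much of the future to buy at the current price. \citet{Disser} introduced this problem with contracts that start immediately (\emph{Online Selection with Concurrent Contracts}, OSCC). \citet{CPS} studied it alongside the version in which a new contract starts when the earlier ones end (\emph{Online Selection with Deferred Contracts}, OSDC). Their main theorem determines the optimal competitive ratio of OSDC for every horizon.

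\paragraph{Summary of our results.}
We give an elementary proof of that theorem (Theorem~\ref{thm:main}), including the optimal algorithm and the worst-case instance. The whole proof is in Sections~\ref{sec:prelim}--\ref{sec:instance}. The accompanying claim that the ratio tends to about $2.472$ is false: we prove that the limit is $2$ and locate the error. Since the lower bound of $2.472$ for OSCC rested on that claim, we also treat OSCC directly. Table~\ref{tab} compares the constants.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & OSDC & OSCC, lower bound & OSCC, upper bound\\ \hline
This paper & $2$ & $e\approx2.718$ & $e/(e-2)\approx3.784$\\ \hline
\citet{CPS}, as stated & $2.472$ & $2.472$ & $4.179$\\ \hline
\citet{Disser} & -- & $2.148$ (numerical) & $6.052$\\ \hline
\end{tabular}
\caption{Optimal competitive ratios for large $n$.}\label{tab}
\end{table}

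\subsection{Problem Formulation}

The prices $X_1,\dots,X_n\ge0$ are i.i.d.\ with a known distribution $F$. We assume $0<\E[X_1]<\infty$, since otherwise the ratio below is undefined. After seeing $X_i$, an online algorithm chooses an integer $T_i\ge0$ and pays $T_iX_i$. In OSDC the constraint is $T_1+\dots+T_i\ge i$ for all $i\le n$. In OSCC the $i$-th contract covers periods $i,\dots,i+T_i-1$, and every period up to $n$ must be covered.

Write $\ALG_n^D(F)$ and $\ALG_n^C(F)$ for the least expected online costs in the two models. The offline cost in both is $\OPT_n(F)=\sum_{i=1}^n\E[\min\{X_1,\dots,X_i\}]$. As algorithms know $F$, the optimal competitive ratios are
\[
R_n^D=\sup_F\frac{\ALG_n^D(F)}{\OPT_n(F)},\qquad R_n^C=\sup_F\frac{\ALG_n^C(F)}{\OPT_n(F)}.
\]

\subsection{Overview of Our Contributions}

\paragraph{Exact ratio for OSDC.}
The offline cost is the integral of a convex polynomial of $1-F$. We cut the price axis at the thresholds of the optimal algorithm and replace the polynomial by a tangent on each piece. This bounds the offline cost by a linear form in the gaps between thresholds. The online cost is another linear form in the same gaps, and the recurrence of \citet{CPS} says that the two forms are proportional.

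We keep only the first step of their proof, a reduction to optimal stopping, which we reprove. We need no smoothing of $F$, no linear program or dual, no comparison of primal and dual objectives, and no monotonicity of the recurrence in its parameter. Tightness holds because a tangent touches its curve. Uniqueness holds because every solution of the recurrence is shown to give $R_n^D$.

\paragraph{The limit.}
Any choice of tangents gives an upper bound. One explicit choice gives $R_n^D<2$, so no differential equation is involved.

\paragraph{Bounds for OSCC.}
The upper bound adds up Bellman inequalities for one explicit rule, and the lower bound uses a logarithmic potential. Neither is needed for the results on OSDC.

\subsection{Related Work}

\textbf{Prophet inequalities.} Cutting at the optimal stopping values and using step-function extremal distributions goes back to \citet{HK}. The closest argument to ours is the derivation of their recursion by \citet[Proposition~2.1]{Li}, which applies Jensen's inequality and tangent lines to the increments of the stopping values. We carry this method from maximizing one selection to minimizing a sum over $n$ horizons. The explicit tangents in Section~\ref{sec:limit} parallel the usual proof of the inequality $\sum_j j/(a_1^{-1}+\dots+a_j^{-1})\le2\sum_ja_j$ of \citet{Knopp}.

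\textbf{Problems over time.} The recurrence, Lemma~\ref{lem:red} and the shape of the worst-case instance are due to \citet{CPS}. They also analyze OSCC through weighted sums of recursive inequalities in quantile space, as we do for a different rule. \citet{Disser} had used a relaxation to the stopping problem of \citet{Moser} to obtain a lower bound of $2$ for uniform prices, and we repeat that computation in Section~\ref{sec:limit}. For maximization over time, \citet{PSV} characterize the optimal ratio by a convex program in the gaps between thresholds.

\section{Preliminaries}\label{sec:prelim}

Fix $n$, and let $S=1-F$ and
\[
P(t)=\sum_{i=1}^nt^i,\qquad Q(t)=tP'(t)-P(t)=\sum_{i=1}^n(i-1)t^i .
\]
For $n\ge2$, both $P'$ and $Q$ are strictly increasing and unbounded on $[0,\infty)$, with $P'(0)=1$ and $Q(0)=0$. By convexity, $P$ lies above its tangent at $t$:
\begin{equation}\label{eq:tangent}
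P(y)\ge P'(t)\,y-Q(t)\quad\text{for }y,t\in[0,1],\qquad\text{with equality if }y=t.
\end{equation}
The minimum of $i$ prices exceeds $x$ with probability $S(x)^i$, so
\begin{equation}\label{eq:opt}
\OPT_n(F)=\int_0^\infty P(S(x))\dd x .
\end{equation}

\section{Optimal Competitive Ratio for OSDC}\label{sec:osdc}

The characterization concerns numbers $\zeta$ and $0\le\varepsilon_n<\dots<\varepsilon_1=1$ such that
\begin{align}
P'(1-\varepsilon_{j+1})-P'(1-\varepsilon_j)&=\varepsilon_{j+1}P'(1-\varepsilon_{j+1})+P(1-\varepsilon_{j+1})-\frac j\zeta\qquad(1\le j<n),\label{eq:rec}\\
\zeta&=\frac{n}{\varepsilon_nP'(1-\varepsilon_n)+P(1-\varepsilon_n)}.\label{eq:end}
\end{align}

\begin{theorem}[{\citealp[Theorem~1]{CPS}}]\label{thm:main}
For every $n\ge1$, exactly one value $\zeta=\zeta_n$ admits a solution of \eqref{eq:rec}--\eqref{eq:end} with $0\le\varepsilon_n<\dots<\varepsilon_1=1$. Moreover, $R_n^D=\zeta_n$.
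\end{theorem}

Equation~\eqref{eq:end} has to be part of the definition of $\zeta_n$, as it is in Proposition~3.6 of \citet{CPS}. Indeed, for $n=2$, equation~\eqref{eq:rec} reads $(1-\varepsilon_2)^2=1-1/\zeta$ and allows every $\zeta>1$, while \eqref{eq:end} selects $\zeta_2=(1+\sqrt2)/2$.

\begin{proposition}\label{prop:limit}
For every $n\ge1$ we have $R_n^D\le 4n/(2n+1)<2$, and $R_n^D\to2$ as $n\to\infty$.
\end{proposition}

Clearly $R_1^D=\zeta_1=1$, so let $n\ge2$. Put $t_j=1-\varepsilon_j$ and $t_{n+1}=t_n$. Since $(1-t)P'(t)+P(t)=P'(t)-Q(t)$, the conditions of Theorem~\ref{thm:main} become
\begin{equation}\label{eq:sys}
P'(t_j)-Q(t_{j+1})=\frac j\zeta\quad(1\le j\le n),\qquad 0=t_1<\dots<t_n=t_{n+1}\le1 .
\end{equation}
Note that $P'-Q>0$ on $[0,1]$, so the equation for $j=n$ forces $\zeta>0$.

Section~\ref{sec:alg} computes the online cost. Section~\ref{sec:tangent} bounds the offline cost and solves \eqref{eq:sys}. Section~\ref{sec:instance} shows that the bound is tight, and Section~\ref{sec:limit} proves Proposition~\ref{prop:limit}.

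\subsection{Optimal Algorithm for OSDC}\label{sec:alg}

Define a nonincreasing sequence by $d_0=\infty$ and
\begin{equation}\label{eq:dp}
d_j=\E[\min\{X_1,d_{j-1}\}]=\int_0^{d_{j-1}}S(x)\dd x .
\end{equation}
By backward induction, $d_j$ is the minimum of $\E[X_\tau]$ over stopping times $\tau\le j$. It is attained by stopping at the first $i$ with $X_i\le d_{j-i}$.

\begin{lemma}\label{lem:red}
$\ALG_n^D(F)=d_1+\dots+d_n$.
\end{lemma}
\begin{proof}
For any algorithm, $\tau_j=\min\{i:T_1+\dots+T_i\ge j\}$ is a stopping time with $\tau_j\le j$, and the algorithm pays at least $\sum_{j\le n}X_{\tau_j}$. Conversely, given optimal stopping times $\tau_j\le j$, the choice $T_i=|\{j\le n:\tau_j=i\}|$ is online and feasible, and pays exactly $\sum_{j\le n}X_{\tau_j}$.
\end{proof}

\subsection{Tangent Bound and Choice of Tangents}\label{sec:tangent}

Partition $[0,\infty)$ into the intervals
\begin{equation}\label{eq:int}
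I_j=[d_j,d_{j-1})\quad(1\le j<n),\qquad I_n=[0,d_{n-1}),
\end{equation}
and let $\delta_j=\int_{I_j}S(x)\dd x\ge0$. Then \eqref{eq:dp} says that $d_j=\delta_j+\dots+\delta_n$ for $1\le j\le n$.

\begin{lemma}\label{lem:key}
For any $t_1,\dots,t_{n+1}\in[0,1]$ with $t_1=0$ and $t_{n+1}=t_n$,
\[
\ALG_n^D(F)=\sum_{j=1}^nj\,\delta_j\qquad\text{and}\qquad\OPT_n(F)\ge\sum_{j=1}^n\bigl(P'(t_j)-Q(t_{j+1})\bigr)\delta_j .
\]
\end{lemma}
\begin{proof}
The equality is Lemma~\ref{lem:red}. For the inequality, apply \eqref{eq:tangent} with $t=t_j$ and $y=S(x)$ on each $I_j$. On the unbounded interval $I_1$ the constant term is $Q(0)=0$, so \eqref{eq:opt} gives
\[
\OPT_n(F)\ge\sum_{j=1}^nP'(t_j)\,\delta_j-\sum_{j=2}^nQ(t_j)\,|I_j| .
\]
Now substitute $|I_j|=\delta_{j-1}$ for $1<j<n$, and $|I_n|=\delta_{n-1}+\delta_n$.
\end{proof}

A solution of \eqref{eq:sys} makes the two sums in Lemma~\ref{lem:key} proportional. We find one by running the recurrence backwards on the slopes $a_j=P'(t_j)$.

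\begin{lemma}\label{lem:exist}
System \eqref{eq:sys} has a solution.
\end{lemma}
\begin{proof}
Let $g(a)$ be the root $t\ge0$ of $P'(t)=\max\{a,1\}$. The function $g$ is continuous and nondecreasing. For $r\in[0,1]$, put $s=(P'(r)-Q(r))/n>0$ and
\[
a_{n+1}=P'(r),\qquad a_j=Q(g(a_{j+1}))+js\quad(j=n,\dots,1).
\]
Then $a_n=a_{n+1}$. Also, $a_{j+1}\le a_{j+2}$ implies $a_j\le a_{j+1}-s$. Hence $a_1<\dots<a_n$.

At $r=0$ we get $a_1<a_n=1$. At $r=1$ we get $a_1\ge s=1$. By continuity, some $r$ gives $a_1=1$. For this $r$ every $a_j$ lies in $[1,P'(r)]$, so $t_j=g(a_j)$ and $\zeta=1/s$ solve \eqref{eq:sys}.
\end{proof}

\subsection{A Matching Instance}\label{sec:instance}

\begin{proposition}\label{prop:match}
Every solution of \eqref{eq:sys} has $\zeta=R_n^D$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:exist} gives existence. Proposition~\ref{prop:match} gives the value of $\zeta$, and hence its uniqueness.
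\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
Lemma~\ref{lem:key} gives $\OPT_n(F)\ge\ALG_n^D(F)/\zeta$ for every $F$, so $R_n^D\le\zeta$.

For the converse, we make $S$ equal to the point of tangency on each bounded interval. First, $1/\zeta=1-Q(t_2)<1$. This rules out $t_n=1$, for which the last equation in \eqref{eq:sys} would give $\zeta=1$. So there are positive numbers $\delta_1,\dots,\delta_n$ with
\[
\delta_1=1,\qquad\delta_j=t_j\delta_{j-1}\quad(1<j<n),\qquad\delta_n=t_n(\delta_{n-1}+\delta_n).
\]
Set $d_0=\infty$ and $d_j=\delta_j+\dots+\delta_n$, and define $I_j$ by \eqref{eq:int}. For $0<\eta<t_2$, let
\[
S=t_j\ \text{ on }I_j\ \ (2\le j\le n),\qquad S=\eta\ \text{ on }[d_1,d_1+1/\eta),\qquad S=0\ \text{ afterwards}.
\]
This function is nonincreasing and right-continuous, so it defines a distribution $F_\eta=1-S$ on $[0,\infty)$. By construction $\int_{I_j}S=\delta_j$ for all $j$. Thus the $d_j$ satisfy \eqref{eq:dp}, and $d_j,I_j,\delta_j$ are exactly the quantities that Section~\ref{sec:tangent} assigns to $F_\eta$.

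In the proof of Lemma~\ref{lem:key}, inequality \eqref{eq:tangent} is now an equality except on the interval of length $1/\eta$ where $S=\eta$. Therefore
\[
\OPT_n(F_\eta)=\frac{\ALG_n^D(F_\eta)}{\zeta}+\frac{P(\eta)-\eta}{\eta}.
\]
The last term tends to $0$ with $\eta$, while $\ALG_n^D(F_\eta)=\sum_jj\delta_j>0$ does not depend on $\eta$. Hence $R_n^D\ge\zeta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:limit}}\label{sec:limit}

Summing the series gives
\begin{equation}\label{eq:closed}
P'(t)=\frac{1-t^n(1+n(1-t))}{(1-t)^2},\qquad Q(t)=\frac{t^2-t^{n+1}(t+n(1-t))}{(1-t)^2}.
\end{equation}
Take $t_j=(j-1)/(j+1)$ for $j\le n$, and $t_{n+1}=t_n$. Fix $j\le n$ and put $b=j/(j+2)\ge t_{j+1}$. By \eqref{eq:closed},
\[
4\bigl(P'(t_j)-Q(b)\bigr)=2j+1+b^n\,j(j+2n)-t_j^n\,(j+1)(j+1+2n).
\]
The subtracted term is $0$ for $j=1$. For $2\le j\le n$, its ratio to the term before it is
\[
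\Bigl(1-\frac2{j(j+1)}\Bigr)^n\Bigl(1+\frac1j\Bigr)\Bigl(1+\frac1{j+2n}\Bigr)\le\exp\Bigl(-\frac2{j+1}+\frac4{3j}\Bigr)\le1 .
\]
Hence $P'(t_j)-Q(t_{j+1})\ge(2j+1)/4\ge j(2n+1)/(4n)$, and Lemma~\ref{lem:key} gives $R_n^D\le4n/(2n+1)$.

For the lower bound, let $F$ be uniform on $[0,1]$. Then $\OPT_n(F)=\sum_{i\le n}1/(i+1)\sim\ln n$. By \eqref{eq:dp}, $d_{j+1}=d_j-d_j^2/2$ for $j\ge1$, that is, $1/d_{j+1}-1/d_j=1/(2-d_j)$. These increments are at least $1/2$, so $d_j\to0$ and the increments tend to $1/2$. Thus $d_j\sim2/j$ and $\ALG_n^D(F)\sim2\ln n$. \qed

\begin{remark}
This contradicts the limit $2.472$ in Proposition~3.1 of \citet{CPS}. Their Appendix~C derives a differential equation for the rescaled quantities $n\varepsilon_j$, with a boundary condition that expresses $n\varepsilon_n\to0$. The lemma offered in support asserts only that $\varepsilon_n\to0$. In fact $n\varepsilon_n$ stays away from $0$. By \eqref{eq:end},
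\[
1/\zeta_n\ge P(1-\varepsilon_n)/n\ge(1-\varepsilon_n)^n\ge1-n\varepsilon_n ,
\]
so $\liminf_nn\varepsilon_n\ge1/2$. Their characterization for finite $n$ is unaffected.
\end{remark}

\section{Competitive Ratio Bounds for OSCC}\label{sec:oscc}

The next result strengthens the upper bound of $4.179$ in Theorem~3 of \citet{CPS}. It also replaces the asymptotic lower bound that they deduced from OSDC.

\begin{theorem}\label{thm:oscc}
$e\le\liminf_nR_n^C\le\limsup_nR_n^C\le e/(e-2)$.
\end{theorem}

\subsection{Upper Bound}

Let $n\ge2$. For $1\le k<n$, let $V_k$ be the optimal online cost for horizon $n$ when the first $k-1$ periods are covered for free. Set $V_0=V_1=\ALG_n^C(F)$, and $V_k=0$ for $k\ge n$. The sequence $V_k$ is nonincreasing.

Write $X_1=F^{-1}(U)$ with $U$ uniform on $(0,1)$, randomizing at atoms. Put $Z=1/U$ and $T=\lfloor eZ\rfloor-1\ge1$. In the problem defining $V_k$, one feasible first move is to sign for $\min\{T,n\}$ periods if $Z\ge k$, and to wait otherwise. Shortening the horizon cannot raise the optimal cost, so the remaining cost is at most $V_T$ after signing and at most $V_{k-1}$ after waiting. Thus
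\[
V_k-(1-1/k)V_{k-1}\le\E\bigl[\mathbf 1_{\{Z\ge k\}}\bigl(\min\{T,n\}X_1+V_T\bigr)\bigr]\qquad(1\le k<n).
\]
Add these inequalities, counting $k=1$ twice, and let $f(z)=V_{\lfloor z\rfloor-1}$. Since $Z$ has density $z^{-2}$ on $[1,\infty)$, the left sides add up to at least
\[
\sum_{k\ge1}V_{k-1}/k=\E\bigl[(\lfloor Z\rfloor+1)f(Z)\bigr].
\]
On the right, the indicators add up to $M=\min\{\lfloor Z\rfloor+1,n\}$, and $V_T=f(eZ)\le f(Z)$. Therefore
\[
\E\bigl[M\min\{T,n\}X_1\bigr]\ge\E\bigl[(\lfloor Z\rfloor+1)(f(Z)-f(eZ))\bigr]\ge\int_1^\infty\frac{f(z)-f(ez)}z\dd z=\int_1^e\frac{f(z)}z\dd z=V_1 .
\]
Let $A_n(u)=\min\{1+u,nu\}\min\{e-u,nu\}$ and $G(\lambda)=1-e^{-\lambda}(1+\lambda)$. We have shown that
\[
\ALG_n^C(F)\le\int_0^1\frac{F^{-1}(u)}{u^2}\,A_n(u)\dd u .
\]
The least of $i$ uniform variables has density $i(1-u)^{i-1}$, so \eqref{eq:closed} gives
\[
\OPT_n(F)=\int_0^1F^{-1}(u)P'(1-u)\dd u\ge\int_0^1\frac{F^{-1}(u)}{u^2}\,G(nu)\dd u .
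\]
The upper bound now follows from a calculus estimate, proved in Appendix~\ref{app}. \qed

\begin{claim}\label{claim}
$\limsup_n\sup_{0<u\le1}A_n(u)/G(nu)\le e/(e-2)$.
\end{claim}

\subsection{Lower Bound}

Fix $0<\theta<1$, and choose $B\ge1$ with $\gamma=1-\theta-\theta/B>0$. Let the prices be distributed as $\min\{Y,B\}$, where $\mathbb P[Y>y]=1/(1+y)$ for $y\ge0$. By \eqref{eq:opt},
\[
\OPT_n(F)\le\int_0^B\min\{n,1/x\}\dd x=1+\ln(nB).
\]
Take any algorithm; we may assume $T_i\le n$. Let $K_i-1$ count the periods from $i$ onwards that are covered before $X_i$ is seen. Then $K_1=1$ and $K_{i+1}=\max\{K_i-1,T_i\}\ge1$. With the convention $1/0=\infty$,
\[
T_iX_i\ge e\theta\ln(K_{i+1}W_i),\qquad\text{where }W_i=\min\{X_i/\theta,\ 1/(K_i-1)\}.
\]
Indeed, if $K_{i+1}=K_i-1$, the logarithm is at most $0$. If $K_{i+1}=T_i$, use $w\ge e\ln w$ at $w=T_iX_i/\theta$.

For $a>0$ we have $\E[\ln\min\{Y,a\}]=\ln a-\int_0^a\mathbb P[Y\le y]\,y^{-1}\dd y=-\ln(1+1/a)$. Taking $a=\min\{B,\theta/(K_i-1)\}$ gives
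\[
\E[\ln W_i\mid\text{history before }i]=-\ln(\theta+\theta/a)\ge-\ln(K_i-\gamma)\ge-\ln K_i+\gamma/K_i .
\]
Let $L=\gamma n/\ln n$. Let $\sigma$ be the first $i\le n$ with $K_i\ge L$, or $n+1$ if there is none. The event $\{i<\sigma\}$ is decided before $X_i$ is seen, so summing over $i<\sigma$ yields
\[
\ALG_n^C(F)\ge e\theta\,\E\Bigl[\ln K_\sigma+\sum_{i<\sigma}\frac\gamma{K_i}\Bigr]\ge e\theta\min\{\ln L,\ \gamma n/L\}=(e\theta-o(1))\ln n ,
\]
when the algorithm is optimal. Hence $\liminf_nR_n^C\ge e\theta$, and we let $\theta\uparrow1$. \qed

\section{Final Remarks}

Lemma~\ref{lem:key} accounts for the exact ratio of OSDC, its worst-case instance and its limit. With Theorem~\ref{thm:oscc}, it also shows that the two models have different asymptotic ratios, since $2<e$. We leave open whether $R_n^C$ tends to $e$.

\appendix
\section{Missing Proof from Section~\ref{sec:oscc}}\label{app}

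\begin{proof}[Proof of Claim~\ref{claim}]
Let $c=1/G(1)=e/(e-2)$. We first check that $\min\{1,\lambda\}\min\{e,\lambda\}\le c\,G(\lambda)$ for $\lambda>0$. On $(0,1]$ this holds because $G(\lambda)/\lambda^2=\int_0^1se^{-\lambda s}\dd s$ is decreasing. On $[1,e]$ the function $G$ is concave, so it suffices to check the endpoints: there is equality at $1$, and $G(e)>3/4>e-2=e/c$. Beyond $e$ it holds because $G$ is increasing.

Hence $A_n(u)/G(nu)\le(1+n^{-1/2})c$ for $u\le n^{-1/2}$. For larger $u$, we have $A_n(u)\le(1+u)(e-u)\le(e+1)^2/4<c$ and $G(nu)\ge G(\sqrt n)\to1$.
\end{proof}

\end{document}
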